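\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{eg}[thm]{Example}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\xl}{\mathbf x}
\newcommand{\yl}{\mathbf y}
\newcommand{\tl}{\mathbf t}
\newcommand{\ul}{\mathbf u}
\newcommand{\wh}{\widehat}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathsf R}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\For}{\mathsf{Forest}}
\newcommand{\longword}{\widetilde\omega}
\DeclareMathOperator{\LTer}{LTer}
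\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\ForToNC}{ForToNC}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}

\title{Double forest polynomials by integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Gagnon, Nadeau, Spink and Tewari that double forest polynomials exist and are computed by the vine model. Existence follows from a Poincar\'e lemma, and the vine model is the value at the longest permutation. We go on to give short proofs of their other two main theorems, on evaluations at noncrossing partitions and on Graham positivity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xl=(x_1,x_2,\ldots)$ and $\tl=(t_1,t_2,\ldots)$. Recall that the divided difference $\partial_if=(f-s_if)/(x_i-x_{i+1})$ measures how far $f\in\ZZ[\tl][\xl]$ is from being symmetric in $x_i$ and $x_{i+1}$. Bergeron, Gagnon, Nadeau, Spink and Tewari \cite{BGNST} ask for this symmetry only when one of the two arguments equals $t_i$. The resulting notion, \emph{equivariant quasisymmetry}, is measured by
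\[
\E_if=\frac{f(\ldots,x_{i-1},x_i,t_i,x_{i+1},\ldots)-f(\ldots,x_{i-1},t_i,x_i,x_{i+1},\ldots)}{x_i-t_i}.
\]
Their first main theorem constructs the polynomials that are to the $\E_i$ what double Schubert polynomials are to the $\partial_i$. In this paper we give a short proof of that theorem, and then of the two main theorems built on it. No result of \cite{BGNST} is assumed.

\subsection{Double forest polynomials}

An indexed forest $F$ has a set $\LTer(F)$ of terminal labels, trimmed forests $F/i$, and a set $\Syl(F)$ of Sylvester words; see Section~\ref{sec:prelim}. Let $\cR(\omega;F)$ be the set of subwords of a word $\omega$, distinguished by position, that spell an element of $\Syl(F)$. The \emph{vine word} is
\[
\longword_{[n]}=\omega^{(1)}\cdots\omega^{(n)},\qquad
\omega^{(k)}=(n,\ldots,k+1,k,\overline{k+1},\ldots,\overline n).
\]
In $\omega^{(k)}$ the letter $j$ has weight $x_k-t_j$ and the letter $\overline j$ has weight $t_j-t_k$. Bars are otherwise ignored, and weights extend multiplicatively to subwords. Write $\wh\tl_i$ for $\tl$ with its $i$th term removed.

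\begin{maintheorem}[{\cite[Theorems 4.2 and 5.1]{BGNST}}]\label{main:1}
Exactly one family of polynomials $\fP_F\in\ZZ[\tl][\xl]$ satisfies
\begin{equation}\label{eq:axioms}
\fP_F(\tl;\tl)=\delta_{F,\emptyset},\qquad
\E_i\fP_F=\begin{cases}\fP_{F/i}(\xl;\wh\tl_i)&i\in\LTer(F),\\0&\text{otherwise.}\end{cases}
\end{equation}
Each $\fP_F$ is homogeneous of degree $|F|$, and for $F\in\For_{n+1}$,
\begin{equation}\label{eq:vine}
\fP_F(\xl;\tl)=\sum_{\pi\in\cR(\longword_{[n]};F)}\wt(\pi).
\end{equation}
The summands correspond to the vine diagrams that draw $F$.
\end{maintheorem}

The proof rests on two observations. First, on $\ZZ[\tl][x_1,\ldots,x_m]$ the operator $\E_m$ undoes multiplication by $x_m-t_m$, so \eqref{eq:axioms} can be integrated one variable at a time. Second, suppose that every letter $j$ of a reduced word moves the entry $j$. Then the entry named by the last letter never leaves two adjacent positions, so it can be erased. This turns \eqref{eq:axioms} into a subword formula for evaluations, of which \eqref{eq:vine} is a single instance.

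\subsection{Evaluations at noncrossing permutations}

Put $\ev_\sigma f=f(t_{\sigma(1)},t_{\sigma(2)},\ldots;\tl)$. A word $i_1\cdots i_\ell$ acts letter by letter on the list $1,2,3,\ldots$, where the letter $j$ swaps the entries in positions $j$ and $j+1$. The final list is the one-line notation of its \emph{product} $s_{i_1}\cdots s_{i_\ell}$. The word is reduced if and only if no two entries are swapped twice, that is, if every swap moves the larger entry left. A letter that swaps entries $p<q$ is given the weight $\wt^\circ=t_q-t_p$.

Let $\NC_n\subset S_n$ be the set of noncrossing permutations, and call a reduced word \emph{noncrossing} if the products of all its prefixes lie in $\NC_n$. We recall $\NC_n$ and the map $\ForToNC$ in Section~\ref{sec:evaluations}.

\begin{maintheorem}[{\cite[\S8]{BGNST}}]\label{main:2}
The map $\ForToNC\colon\For_n\to\NC_n$ is a bijection, and the following hold for $F\in\For_n$ and $\sigma\in\NC_n$.
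\begin{enumerate}
\item There is a noncrossing reduced word for $\sigma$, and every such word $\omega$ satisfies $\ev_\sigma\fP_F=\sum_{\pi\in\cR(\omega;F)}\wt^\circ(\pi)$.
\item $\ev_\sigma\fP_F\ne0$ if and only if $\ForToNC(F)\le\sigma$ in the Bruhat order.
\item If $\sigma=\ForToNC(F)$, then $\ev_\sigma\fP_F=\prod(t_{\sigma(p)}-t_{\sigma(q)})$, where the product is over all $p<q$ with $\sigma(p)>\sigma(q)$ and $\sigma\cdot(p\,q)\in\NC_n$.
\end{enumerate}
\end{maintheorem}

\subsection{Combinatorial positivity}

The elements of $\ZZ_{\ge0}[t_2-t_1,t_3-t_2,\ldots]$ are called \emph{Graham-positive}, after \cite{Gra01}. Of the double Schubert polynomials \cite{LS82} we use only their defining properties: $\fS_w(\tl;\tl)=\delta_{w,\mathrm{id}}$, and $\partial_i\fS_w$ equals $\fS_{ws_i}$ if $\ell(ws_i)<\ell(w)$ and $0$ otherwise.

\begin{maintheorem}[{\cite[\S11]{BGNST}}]\label{main:3}
Every $\fS_w$ and every product $\fP_F\fP_G$ is a Graham-positive combination of double forest polynomials. An explicit recursion computes the coefficients from the $t_{i+1}-t_i$ without subtraction.
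\end{maintheorem}

\subsection{Prior work}

The proof of Theorem~\ref{main:1} in \cite[\S5.2]{BGNST} is the only one we know of. It takes \eqref{eq:vine} as an ansatz and verifies \eqref{eq:axioms} with three sign-reversing involutions, two reindexing maps, and a variant of the Sylvester congruence of \cite{HNT05}. Our proof needs no ansatz, no cancellation and no congruence. Later work on the quasisymmetric flag variety \cite{QFl}, on lattice path models \cite{Lee} and on Monk rules \cite{BLW} takes the theorem as given.

For $\tl=0$ the operators come from Nadeau--Spink--Tewari \cite{NSTa}, who in \cite{NSTb} proved existence in that case without an ansatz, using creation operators and a rank count. Our Lemma~\ref{lem:integrate} instead imitates the textbook proof that a closed $1$-form is exact. A derivation of \eqref{eq:vine} that assumes existence is sketched in \cite[\S6.1]{BGNST}. Recovering a polynomial from one evaluation in a larger symmetric group is a known device for Schubert polynomials; compare \cite{BR04}.

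Theorem~\ref{main:2}(1) is modelled on the AJS--Billey formula \cite{AJS,Bil99}, and we keep the induction on the last letter from \cite[\S8.2]{BGNST}. The saving is Lemma~\ref{lem:erase}, which replaces the study of commutation classes together with Lemma 8.8(1), Proposition 8.11 and Lemma 8.12 of that paper. Parts (2) and (3) follow the plan of \cite[\S8]{BGNST}. They use a reduced word and a Bruhat criterion due to Gobet--Williams \cite{GW}, which we reprove.

The operator identities behind Theorem~\ref{main:3} are those of \cite[\S\S10--11]{BGNST}. We verify them and feed them into an induction on degree, which removes the need for the monoids of \cite[\S9]{BGNST} and for any evaluation formula.

\subsection{Outline of the article}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:exist} and~\ref{sec:vine} contain the whole proof of Theorem~\ref{main:1}. Sections~\ref{sec:evaluations} and~\ref{sec:graham} prove Theorems~\ref{main:2} and~\ref{main:3}, independently of each other.

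\section{Preliminaries}\label{sec:prelim}

\subsection{Indexed forests}

An \emph{indexed forest} $F$ is a sequence of plane binary trees, almost all of which consist of a single leaf. Its leaves are numbered $1,2,\ldots$ from left to right, $|F|$ is its number of internal nodes, and $\emptyset$ is the forest with none. We write $F\in\For_n$ if every leaf beyond $n$ is a tree by itself.

An internal node has \emph{label} $j$ if $j$ is the last leaf of its left subtree. Equivalently, it is the lowest common ancestor of the leaves $j$ and $j+1$. A \emph{Sylvester word} of $F$ lists each label once, with parents before children.\footnote{This is the order used in the examples and proofs of \cite{BGNST}, although the defining sentence there states the reverse.}

Let $\LTer(F)$ be the set of $i$ for which the leaves $i$ and $i+1$ are siblings. Removing these two leaves turns their parent into a leaf and gives the forest $F/i$. The map $F\mapsto F/i$ is a bijection from the forests with $i\in\LTer(F)$ to all forests. For a word $\omega$, let $\omega/a$ be the result of deleting all letters $a$ and lowering all larger letters by one.

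\begin{obs}\label{obs:forest}\leavevmode
\begin{enumerate}
\item Let $j\ge i+2$. Each of $(F/i)/(j-1)$ and $(F/j)/i$ is defined exactly when $i,j\in\LTer(F)$, and then the two are equal.
\item A word $\pi a$ lies in $\Syl(F)$ exactly when $a\in\LTer(F)$, the letter $a$ does not occur in $\pi$, and $\pi/a\in\Syl(F/a)$.
\end{enumerate}
\end{obs}

Indeed, in (1) the pairs of leaves $\{i,i+1\}$ and $\{j,j+1\}$ are disjoint, so removing one only renumbers the other. In (2), the last node listed has no internal child, and trimming it lowers the larger labels by one.

\subsection{The operators}

Let $K=\ZZ[\tl]$. For $z\in K$ define $K$-linear operators on $K[\xl]$ by
\begin{gather*}
\R^-_{i,z}f=f(x_1,\ldots,x_{i-1},z,x_i,\ldots),\qquad
\R^+_{i,z}f=f(x_1,\ldots,x_i,z,x_{i+1},\ldots),\\
\E_{i,z}=\frac{\R^+_{i,z}-\R^-_{i,z}}{x_i-z}=\R^-_{i,z}\partial_i=\R^+_{i,z}\partial_i,
\end{gather*}
so that $\E_i=\E_{i,t_i}$. If $f\in K[x_1,\ldots,x_m]$, then
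\begin{equation}\label{eq:last}
\E_{m,z}f=\frac{f-f|_{x_m=z}}{x_m-z}\qquad\text{and}\qquad \E_{j,z}f=0\text{ for }j>m.
\end{equation}
In particular $\E_{m,z}f\ne0$ whenever $x_m$ is the last $x$-variable occurring in $f$. We also have
\begin{equation}\label{eq:commute}
\E_{j-1,z'}\E_{i,z}=\E_{i,z}\E_{j,z'}\qquad\text{for }j\ge i+2,
\end{equation}
because both sides send $f$ to $(\partial_i\partial_jf)(x_1,\ldots,x_i,z,x_{i+1},\ldots,x_{j-1},z',x_j,\ldots)$.

\section{Existence of double forest polynomials}\label{sec:exist}

Call a sequence $g_1,g_2,\ldots\in K[\xl]$ \emph{closed} if almost all its terms vanish and
\begin{equation}\label{eq:closed}
\E_{j-1,t_j}\,g_i=\E_{i,t_i}\,g_j\qquad\text{for all }j\ge i+2.
\end{equation}
By \eqref{eq:commute}, the sequence $(\E_if)_i$ is closed for every $f$.

\begin{lem}\label{lem:integrate}
If $(g_i)$ is closed, then there is a unique $f\in K[\xl]$ with $f(\tl;\tl)=0$ and $\E_if=g_i$ for all $i$.
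\end{lem}

\begin{proof}
By \eqref{eq:last} the common kernel of the $\E_i$ is $K$, so it is enough to solve $\E_if=g_i$. We induct on an $m\ge0$ such that $g_j=0$ for all $j>m$. If $m=0$, take $f=0$.

Otherwise \eqref{eq:closed} gives $\E_{k,t_{k+1}}g_m=0$ for all $k>m$, so $g_m\in K[x_1,\ldots,x_m]$. By \eqref{eq:last}, the polynomial $h=(x_m-t_m)g_m$ has $\E_mh=g_m$ and $\E_jh=0$ for $j>m$. The closed sequence $(g_i-\E_ih)_i$ therefore vanishes from index $m$ on. By induction it equals $(\E_if')_i$ for some $f'$, and we take $f=f'+h$.
\end{proof}

\begin{proof}[Proof of existence and uniqueness in Theorem~\ref{main:1}]
We induct on $|F|$, starting from the forced value $\fP_\emptyset=1$. For $F\ne\emptyset$, let $g_i$ be the value that \eqref{eq:axioms} prescribes for $\E_i\fP_F$.

Let $j\ge i+2$. Then $t_j$ is the $(j-1)$st term of $\wh\tl_i$, and $t_i$ is the $i$th term of $\wh\tl_j$. Hence both sides of \eqref{eq:closed} are computed by \eqref{eq:axioms} for smaller forests. By Observation~\ref{obs:forest}(1), both equal $\fP_{(F/j)/i}(\xl;\tl\setminus\{t_i,t_j\})$ if $i,j\in\LTer(F)$, and both vanish otherwise. So $(g_i)$ is closed, and Lemma~\ref{lem:integrate} provides a unique $\fP_F$. Its homogeneous component of degree $|F|$ solves the same equations, and so equals $\fP_F$.
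\end{proof}

\begin{eg}
Let $F$ have Sylvester word $12$. Then $(g_1,g_2)=(0,x_1-t_1)$. The first step takes $h=(x_2-t_2)(x_1-t_1)$ and leaves the sequence $(t_2-t_1,0)$. The second step gives $\fP_F=h+(x_1-t_1)(t_2-t_1)=(x_1-t_1)(x_2-t_1)$.
\end{eg}

\section{The vine model as an evaluation}\label{sec:vine}

\begin{defn}
A reduced word is \emph{anchored} if, for each of its letters $j$, one of the two entries swapped by that letter is $j$.
\end{defn}

\begin{thm}\label{thm:anchored}
If $\omega$ is an anchored word with product $\sigma$, then for every forest $F$,
\[
\ev_\sigma\fP_F=\sum_{\pi\in\cR(\omega;F)}\wt^\circ(\pi).
\]
\end{thm}

We prove this in Section~\ref{subsec:erase} and deduce \eqref{eq:vine} in Section~\ref{subsec:longest}.

\subsection{Erasing an entry}\label{subsec:erase}

\begin{lem}\label{lem:erase}
Let $\omega$ be an anchored word ending in $a$. Then $\omega/a$ is anchored. When it acts on the list $1,\ldots,a-1,a+1,\ldots$, each letter swaps the same entries as it did in $\omega$, and the final list is that of $\omega$ with $a$ erased.
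\end{lem}

\begin{proof}
The entry $a$ starts and ends in one of the positions $a,a+1$. It can pass between positions $a-1$ and $a$ only through a letter $a-1$, and that letter moves the entry $a-1$. An excursion to the left would thus swap the entries $a$ and $a-1$ twice, once on leaving and once on returning. Likewise an excursion to the right would swap $a$ and $a+1$ twice. Since $\omega$ is reduced, the entry $a$ stays in positions $a,a+1$, and it is moved by the letters $a$ and by no others.

Now erase the entry $a$ from every intermediate list. The letters $a$ then do nothing. A letter $j<a$ acts to the left of the erased entry, and a letter $j>a$ acts to its right, on positions now numbered $j-1,j$. This is the action of $\omega/a$. Renumbering each entry $j>a$ as $j-1$ shows that $\omega/a$ is anchored.
\end{proof}

\begin{eg}
The word $321232$ passes through the lists $1234$, $1243$, $1423$, $4123$, $4213$, $4231$, $4321$. Erasing $2$ leaves $134$, $143$, $413$, $431$, which is the action of $212$.
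\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:anchored}]
We induct on the length of $\omega$, for all $F$ at once. For the empty word the claim is the normalization in \eqref{eq:axioms}. Otherwise write $\omega=\omega'a$, let $\beta=t_{\sigma(a)}-t_{\sigma(a+1)}$ be the weight of the last letter, and let $\yl$ be $(t_{\sigma(1)},t_{\sigma(2)},\ldots)$ with $t_a$ erased. The erased term sat in position $a$ or $a+1$, and $\E_a=\R^\pm_{a,t_a}\partial_a$, so
\[
\ev_\sigma\fP_F=\ev_{\sigma s_a}\fP_F+\beta\,\ev_\sigma(\partial_a\fP_F)
=\ev_{\sigma s_a}\fP_F+\beta\,(\E_a\fP_F)(\yl;\tl).
\]
By induction the first term is the sum over the subwords that avoid the last letter. If $a\notin\LTer(F)$, then there are no other subwords and the second term is zero.

If $a\in\LTer(F)$, then the second term is $\beta\,\fP_{F/a}(\yl;\wh\tl_a)$. Apply the inductive hypothesis to $\omega/a$, with $\wh\tl_a$ in place of $\tl$. By Lemma~\ref{lem:erase}, it writes $\fP_{F/a}(\yl;\wh\tl_a)$ as the sum over $\cR(\omega/a;F/a)$ in which each letter has the weight it had in $\omega$. By Observation~\ref{obs:forest}(2), $\beta$ times this sum is the sum over the elements of $\cR(\omega;F)$ that use the last letter.
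\end{proof}

\subsection{The longest permutation}\label{subsec:longest}

\begin{proof}[Proof of \eqref{eq:vine}]
Choose $N\ge n$ such that $\fP_F$ involves only $x_1,\ldots,x_N$ and $t_1,\ldots,t_N$, and put $k^*=2N+1-k$. Reverse the list $1,\ldots,2N$ by exchanging $k$ and $k^*$ for $k=1,\ldots,N$ in turn, using the word
\[
(k^*-1,\ldots,k+1,k,\ \overline{k+1},\ldots,\overline{k^*-1}).
\]
Its unbarred letters carry $k^*$ to the left, with the letter $j$ moving it past the entry $j$. Its barred letters carry $k$ to the right, with the letter $\overline j$ moving it past the entry $j$. The entries between $k$ and $k^*$ end where they began. So the concatenation of these $N$ words is anchored, and in the $k$th word $j$ has weight $t_{k^*}-t_j$ and $\overline j$ has weight $t_j-t_k$.

Theorem~\ref{thm:anchored} now computes $\fP_F(t_{1^*},\ldots,t_{N^*};\tl)$. All labels of $F$ are at most $n$, so the letters larger than $n$ may be discarded, and what remains is $\longword_{[n]}$. The variables $t_{1^*},\ldots,t_{N^*}$ are distinct from $t_1,\ldots,t_N$. Renaming $t_{k^*}$ as $x_k$ gives \eqref{eq:vine}.
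\end{proof}

\subsection{Vine diagrams}

The diagrams of \cite[\S5.3]{BGNST} are pictures of the subwords in \eqref{eq:vine}. Put the unbarred letters of $\omega^{(k)}$ in row $2k-1$ of a grid and the barred ones in row $2k$, with $j$ in column $j$. Odd rows are read leftwards and even rows rightwards. Given a subword with distinct letters, place a T in each selected box, horizontal bars above it, and elbows everywhere else.

A strand travelling in the reading direction goes straight through a bar. At an elbow it drops one row and turns back, and at a T it does both. Consider the maximal intervals of selected columns directly to the left and to the right of $j$ whose letters are read after $j$. The two strands leaving the T in column $j$ sweep these intervals in reading order, each until it meets a T. For a Sylvester word these intervals are the labels of the two subtrees of $j$, and the first letter in each is the child of $j$. So the diagram draws $F$ exactly when the subword lies in $\Syl(F)$. This completes the proof of Theorem~\ref{main:1}.

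\section{Evaluations at noncrossing partitions}\label{sec:evaluations}

The \emph{arcs} of a block $\{b_1<\cdots<b_m\}$ of a set partition of $[n]=\{1,\ldots,n\}$ are the pairs $(b_k,b_{k+1})$. The partition is \emph{noncrossing} if no two arcs $(b,b')$ and $(c,c')$ have $b<c<b'<c'$. We identify it with the permutation given on each block by $\sigma(b_{k+1})=b_k$ and $\sigma(b_1)=b_m$. These permutations form $\NC_n$.

An arc $(b,b')$ is \emph{over} $j$ if $b<j<b'$, in which case it is over the whole block of $j$. The \emph{depth} of $j$, or of its block, is the number of arcs over it.

\subsection{Noncrossing inversions}

Call a pair $(p,q)$ as in Theorem~\ref{main:2}(3) a \emph{noncrossing inversion} of $\sigma$. The following description is \cite[Proposition 8.16]{BGNST}.

\begin{lem}\label{lem:inversions}
The noncrossing inversions of $\sigma\in\NC_n$ are the pairs $(\min B,q)$, where $B$ is a block and $q$ is either (a) another element of $B$, or (b) the right end of the lowest arc over $B$.
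\end{lem}

\begin{proof}
The inversions inside a block $\{b_1<\cdots<b_m\}$ are the pairs $(b_1,b_k)$. Each splits the block into $\{b_1,\ldots,b_{k-1}\}$ and $\{b_k,\ldots,b_m\}$, and so is noncrossing. This is (a).

Now let $(p,q)$ be a noncrossing inversion joining two blocks. These merge into one block $\{c_1<\cdots<c_m\}$ of $\tau=\sigma\cdot(p\,q)$. Since $\tau(p)<\tau(q)$, we have $p=c_k$ and $q=c_l$ with $1<k<l$. Then $\sigma=\tau\cdot(p\,q)$ has the block $B=\{c_k,\ldots,c_{l-1}\}$, with the arc $(c_{k-1},q)$ over it. A lower arc over $B$ would cross the arc $(c_{k-1},c_k)$ in $\tau$, so we are in case (b). Conversely, merging $B$ with the block of the lowest arc over it creates no crossing, and the same computation identifies the result with $\sigma\cdot(\min B\ \,q)$.
\end{proof}

\begin{cor}\label{cor:same}
A reduced word for an element of $S_n$ is noncrossing if and only if it is anchored.
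\end{cor}

\begin{proof}
If $(j,j+1)$ is a noncrossing inversion of $\tau$, then $\tau(j+1)=j$ in case (a) and $\tau(j)=j$ in case (b). So noncrossing words are anchored. Conversely, let $\tau\in\NC_n$ and $j<n$. If $\tau(j)=j$, then passing to $\tau s_j$ adds the singleton $j$ to the block of $j+1$. If $\tau(j+1)=j$, it makes $j$ a singleton. Neither step creates a crossing.
\end{proof}

\subsection{The Bruhat order}

Following \cite{GW}, for $j$ of depth $d$ put $v_\sigma(j)=2d$ if $j$ is the maximum of its block, and $v_\sigma(j)=2d+1$ otherwise. Let $\omega_\sigma$ be the concatenation of \emph{rows} $r=1,2,\ldots$, where row $r$ lists the $j$ with $v_\sigma(j)\ge r$. Odd rows are decreasing and even rows are increasing.

\begin{lem}\label{lem:rows}
The word $\omega_\sigma$ is anchored and has product $\sigma$. For $j$ in a block $B$, the last occurrence of the letter $j$ has weight $t_{\max B}-t_j$ if $j\ne\max B$. If $j=\max B$ and $(b,b')$ is the lowest arc over $B$, it has weight $t_j-t_b$.
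\end{lem}

\begin{proof}
Suppose that after $2d$ rows, position $p$ holds $\sigma(p)$ if $p$ has depth less than $d$, and holds $p$ otherwise. The blocks of depth $d$ span disjoint intervals, on which the next two rows act separately. Let $\{b_1<\cdots<b_m\}$ be such a block.

Row $2d+1$ contributes $b_m-1,\ldots,b_1$. This carries $b_m$ to position $b_1$, with the letter $j$ moving it past the entry $j$. Row $2d+2$ contributes $b_k+1,\ldots,b_{k+1}-1$ for each $k<m$. This carries $b_k$ from position $b_k+1$ to position $b_{k+1}$, with the letter $j$ moving it past the entry $j$, which returns to position $j$.

So the supposition holds for $d+1$, and every swap has moved the larger entry left. The stated weights are read off from row $v_\sigma(j)$.
\end{proof}

We use two standard facts \cite[Theorems 2.2.2 and 2.1.5]{BB}. If a reduced word for $\tau$ is a subword of one for $\sigma$, then $\tau\le\sigma$. For all $j$ and $k$, the number $\#\{p>j:\sigma(p)\le k\}$ weakly increases with $\sigma$ in the Bruhat order.

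\begin{cor}[\cite{GW}]\label{cor:bruhat}
For $\tau,\sigma\in\NC_n$ we have $\tau\le\sigma$ if and only if $v_\tau\le v_\sigma$ pointwise.
\end{cor}

\begin{proof}
If $v_\tau\le v_\sigma$, then $\omega_\tau$ is a subword of $\omega_\sigma$. For the converse, the arcs of $\sigma$ are the pairs $(\sigma(p),p)$ with $\sigma(p)<p$, so
\[
v_\sigma(j)=\#\{p>j:\sigma(p)\le j-1\}+\#\{p>j:\sigma(p)\le j\}.\qedhere
\]
\end{proof}

\subsection{The bijection $\ForToNC$}

Given $F\in\For_n$, cut the edge to the left child of every internal node that is itself a right child. The leaf sets of the resulting components are the blocks of $\ForToNC(F)$.

Define $h_F$ on the labels of $F$ from the top down. A root has value $1$. If a node has value $r$, then its left child has the least odd value $\ge r$, and its right child has the least even value $\ge r$. Put $h_F(j)=0$ if $j\in[n]$ is not a label.

\begin{lem}\label{lem:bijection}
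The map $\ForToNC$ is a bijection onto $\NC_n$, and $h_F=v_{\ForToNC(F)}$.
\end{lem}

\begin{proof}
In a tree of $F$, let $b_1<\cdots<b_m$ be the leaves that stay connected to the root. The internal nodes on the leftmost branch have labels $b_1,\ldots,b_{m-1}$, and a path of right edges leads from the node $b_k$ to the leaf $b_{k+1}$. The subtrees cut from this path form an arbitrary forest $F_k$ on the leaves strictly between $b_k$ and $b_{k+1}$. Thus a forest amounts to a choice of the blocks of depth $0$ and of a forest under each of their arcs. Noncrossing partitions decompose in the same way, so bijectivity follows by induction.

The function $h_F$ is $1$ on $b_1,\ldots,b_{m-1}$ and $0$ on $b_m$. The nodes inside the path from $b_k$ have value $2$, and their labels are the leaves of $F_k$ that are not labels of $F_k$. The internal roots of $F_k$ have value $3$. So $h_F=2+h_{F_k}$ under the arc $(b_k,b_{k+1})$. The function $v$ obeys the same recursion.
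\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:2}]
Part (1) follows from Theorem~\ref{thm:anchored}, Corollary~\ref{cor:same} and Lemma~\ref{lem:rows}.

An element of $\cR(\omega_\sigma;F)$ chooses a row $1\le r(j)\le v_\sigma(j)$ for each label $j$ so that children come after parents. This means that a child lies in a later row than its parent, except that a left child may share an odd row and a right child may share an even row. The pointwise least positive function with this property is $h_F$. Hence $\cR(\omega_\sigma;F)$ is nonempty exactly when $h_F\le v_\sigma$. By Lemma~\ref{lem:bijection} and Corollary~\ref{cor:bruhat}, this says that $\ForToNC(F)\le\sigma$. Every weight is positive at $t_j=j$, so (2) follows.

If $\sigma=\ForToNC(F)$, then $r=v_\sigma$ is the only choice. So $\ev_\sigma\fP_F$ is the product of the weights listed in Lemma~\ref{lem:rows}. The two kinds of weight there are the factors $t_{\sigma(p)}-t_{\sigma(q)}$ for cases (a) and (b) of Lemma~\ref{lem:inversions}, which proves (3).
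\end{proof}

\section{Graham positivity via induction on degree}\label{sec:graham}

An \emph{alphabet} $\ul$ is a sequence obtained from $\tl$ by deleting finitely many terms, so each $u_{i+1}-u_i$ is Graham-positive. In this section every polynomial is considered relative to an alphabet $\ul$. The operators $\E_i$ and $\R_i^\pm$ insert $z=u_i$, and their output is considered relative to $\wh\ul_i$, which is the alphabet the next operator uses. This is the $\star$-composition of \cite{BGNST}. Degree means degree in $\xl$; the $\E_i$ lower it and the $\R_i^\pm$ do not raise it.

\subsection{Coefficient extraction}

\begin{lem}\label{lem:basis}
Every $f\in K[\xl]$ has a unique expansion $f=\sum_Fa_F\fP_F(\xl;\ul)$ with $a_F\in K$, and
\begin{equation}\label{eq:coefficients}
f(\ul)=a_\emptyset,\qquad \E_if=\sum_{F:\,i\in\LTer(F)}a_F\,\fP_{F/i}(\xl;\wh\ul_i).
\end{equation}
\end{lem}

\begin{proof}
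Any expansion satisfies \eqref{eq:coefficients} by \eqref{eq:axioms}, and this determines $a_F$ by induction on $|F|$. For existence, use induction on degree to write $\E_if=\sum a_{F,i}\fP_{F/i}(\xl;\wh\ul_i)$, summed over the $F$ with $i\in\LTer(F)$. If $i<j$ lie in $\LTer(F)$, then $j\ge i+2$, and comparing the coefficients indexed by $(F/j)/i$ in \eqref{eq:commute} gives $a_{F,i}=a_{F,j}$. Call this common value $a_F$. Every $\E_i$ kills $f-\sum_{F\ne\emptyset}a_F\fP_F(\xl;\ul)$, so this difference lies in $K$.
\end{proof}

Let $\cC(\ul)$ be the set of $f$ whose coefficients $a_F$ are all Graham-positive. By \eqref{eq:coefficients},
\begin{equation}\label{eq:criterion}
f\in\cC(\ul)\iff f(\ul)\text{ is Graham-positive and }\E_jf\in\cC(\wh\ul_j)\text{ for all }j.
\end{equation}

\subsection{Proof of positivity}

\begin{prop}\label{prop:R}
If $f\in\cC(\ul)$, then $\R_i^\pm f\in\cC(\wh\ul_i)$.
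\end{prop}

\begin{proof}
We check \eqref{eq:criterion} by induction on the degree of $f$, for all alphabets at once. The values
\[
(\R_i^-f)(\wh\ul_i)=f(\ul),\qquad(\R_i^+f)(\wh\ul_i)=f(\ul)+(u_{i+1}-u_i)(\E_if)(\wh\ul_i)
\]
are Graham-positive. With $a=u_j$ and $b=u_{j+1}$, we claim that
\begin{align*}
\E_j\R_i^\pm&=\R_{i-1}^\pm\E_j\quad(i\ge j+2),&\E_j\R_i^\pm&=\R_i^\pm\E_{j+1}\quad(i<j),\\
\E_j\R_{j+1}^+&=\R_j^+\E_j,&\E_j\R_j^+&=\R_j^+\E_j+\R_j^-\E_{j+1}+(b-a)\E_j\E_j,\\
\E_j\R_j^-&=\R_j^-\E_{j+1},&\E_j\R_{j+1}^-&=\R_j^+\E_j+\R_j^-\E_{j+1}+(b-a)\E_j\E_{j+1}.
\end{align*}
These cover all $\E_j\R_i^\pm$. On the right, each $\R^\pm$ acts on some $\E_kf\in\cC(\wh\ul_k)$, which is zero or has lower degree than $f$. So the claim completes the induction.

The first line holds because the two operators act on disjoint pairs of arguments of $f$. For the rest put $x=x_j$, $g=\E_jf$ and $h=\E_{j+1}f$. Display only the arguments $j,j+1,j+2$ of $f$, and the arguments $j,j+1$ of $g$ and $h$. By definition,
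\begin{align*}
f(x,a,b)-f(a,x,b)&=(x-a)\,g(x,b),&f(a,b,x)-f(b,a,x)&=(a-b)\,g(b,x),\\
f(a,x,b)-f(a,b,x)&=(x-b)\,h(a,x),&f(x,b,a)-f(x,a,b)&=(b-a)\,h(x,a).
\end{align*}
The two equations on the left are the claims for $\E_j\R_{j+1}^+$ and $\E_j\R_j^-$. Adding both of them to either equation on the right gives
\begin{align*}
f(x,a,b)-f(b,a,x)&=(x-b)\big(g(x,b)+h(a,x)\big)+(b-a)\big(g(x,b)-g(b,x)\big),\\
f(x,b,a)-f(a,b,x)&=(x-a)\big(g(x,b)+h(a,x)\big)+(b-a)\big(h(x,a)-h(a,x)\big).
\end{align*}
Dividing by $x-b$ and by $x-a$ gives the claims for $\E_j\R_j^+$ and $\E_j\R_{j+1}^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:3}]
If $f,g\in\cC(\ul)$, then $f(\ul)g(\ul)$ is Graham-positive and
\[
\E_i(fg)=(\E_if)(\R_i^-g)+(\R_i^+f)(\E_ig).
\]
By Proposition~\ref{prop:R} and induction on $\deg f+\deg g$, the right side lies in $\cC(\wh\ul_i)$. So $fg\in\cC(\ul)$ by \eqref{eq:criterion}, and in particular $\fP_F\fP_G\in\cC(\tl)$.

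Similarly $\fS_w(\tl;\tl)$ is $0$ or $1$, and $\E_i\fS_w=\R_i^-\partial_i\fS_w$ is either $0$ or $\R_i^-\fS_{ws_i}$ with $\ell(ws_i)<\ell(w)$. Proposition~\ref{prop:R} and induction on $\ell(w)$ give $\fS_w\in\cC(\tl)$.

These inductions are the required recursion. Store each polynomial as its list of coefficients. By \eqref{eq:coefficients}, $\E_i$ acts on lists by trimming, and the list of $f$ is assembled from $f(\ul)$ and the lists of the finitely many nonzero $\E_jf$. The formulas above compute these data for $\R_i^\pm f$, for $fg$ and for $\fS_w$ from smaller cases, using only sums, products and the factors $u_{j+1}-u_j$.
\end{proof}

\end{document}
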